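\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\newtheorem{crl}{Corollary}
\newcommand{\bp}{\mathbf p}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\TT}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\cd}{\stackrel{d}{\to}}
\newcommand{\rem}{\medskip\noindent{\bf Remark. }}

\begin{document}
\title{The exploration process of every inhomogeneous continuum random tree, and a sharp invariance principle for birthday trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous, Miermont and Pitman found the exploration process of the inhomogeneous continuum random tree (ICRT) when there is a Brownian component and the hub weights are summable. We remove both restrictions. For every parameter, the exploration process is a Minkowski content computed from the Vervaat transform of a bridge with exchangeable increments. Under Grey's condition it is continuous and is the almost sure uniform limit of explicit approximations. Otherwise it is infinite on a dense set, but still codes the tree. We also give a necessary and sufficient condition for uniform convergence of the exploration processes of birthday trees. The proofs use a queueing construction and a leaf-erasing bijection, which also expresses the law of the height of the ICRT as an explicit series.
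\end{abstract}

\section{Introduction}

The inhomogeneous continuum random tree can be approached from two sides. It is assembled from the pieces of a broken line \cite{CP,AP}, and it is associated with an excursion having exchangeable increments, which plays the part of a {\L}ukasiewicz path. Aldous, Miermont and Pitman \cite{AMP} showed, for part of the parameter range, how to compute the tree from the excursion. This paper does so for the whole range, and determines exactly when the discrete version of the coding converges uniformly.

We code trees by functions in the usual way \cite{A3}, except that infinite values are allowed. Given $f:[0,1]\to[0,\infty]$ with $f(0)=f(1)=0$, equip the set $\{f<\infty\}$ with the pseudo-distance
\[ d_f(s,t)=f(s)+f(t)-2\inf_{[s,t]}f . \]
Here and below $[s,t]$ is the closed interval with endpoints $s,t$, in either order. Let $\TT^f$ be the quotient metric space, rooted at the class of $0$ and carrying the image of Lebesgue measure. A random $f$ is an {\em exploration process}, or height process, of a continuum random tree if $\TT^f$ has the law of that tree.

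\subsection{Statement of results}

Let $\bTh$ be the set of sequences $\bth=(\theta_0,\theta_1,\ldots)$ of nonnegative numbers with $\theta_1\ge\theta_2\ge\cdots$, $\sum_{i\ge0}\theta_i^2=1$, and
\begin{equation}\label{infvar}
\theta_0>0\quad\text{or}\quad\sum_i\theta_i=\infty .
\end{equation}
Indices $i\ge1$ with $\theta_i=0$ are ignored throughout.

Take a Poisson process of intensity $\theta_0^2$ on $\{(u,v):0\le v\le u\}$, and independent Poisson processes $\xi_{i,1}<\xi_{i,2}<\cdots$ of rate $\theta_i$ on the half-line, $i\ge1$. Each point $(u,v)$ provides a {\em cutpoint} $u$ with {\em joinpoint} $v$. Each $\xi_{i,k}$ with $k\ge2$ is a cutpoint with joinpoint $\xi_{i,1}$. List the cutpoints as $\eta_1<\eta_2<\cdots$, with joinpoints $\eta_j^*$, and put $\eta_0=0$. Let $\TT_0$ be the root $0$, let $\TT_1=[0,\eta_1]$, and obtain $\TT_{J+1}$ by gluing $(\eta_J,\eta_{J+1}]$ to $\TT_J$ at $\eta_J^*$. The ICRT $\TT^{\bth}$ is the completion of $\bigcup_J\TT_J$. Write $x_j$ for the leaf $\eta_j$. The mass measure is the a.s.\ weak limit of $J^{-1}\sum_{j\le J}\delta_{x_j}$; see \cite{AP,BR1}.

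Next, with $B^{\rm br}$ a Brownian bridge and $\chi_i$ independent uniform variables, put
\[ X^{\rm br}_s=\theta_0B^{\rm br}_s+\sum_{i\ge1}\theta_i(\ind_{\{\chi_i\le s\}}-s),\qquad 0\le s\le1 . \]
Almost surely the series converges uniformly \cite{Kal}, and the minimum is attained at a single time, which is a continuity point \cite{Kn,Be}. Shifting the path cyclically so that it starts from its minimum gives the excursion $X=X^{\bth}$, with $X_0=X_1=0$. Set
\[ I(s,t)=\inf_{[s,t]}X,\qquad \RR_t=\{I(s,t):0\le s\le t\},\qquad Y_t=\Leb(\RR_t). \]
Theorem 1 of \cite{AMP} says that $2Y/\theta_0^2$ is an exploration process of $\TT^{\bth}$ if $\sum_i\theta_i<\infty$, which forces $\theta_0>0$. To treat all $\bth$ we replace Lebesgue measure by a Minkowski content. For $\eps>0$ and $0\le a\le X_t$ define
\[ \kappa(\eps)=\frac{\theta_0^2}2+\sum_{i\ge1}\int_0^{\theta_i}(r\wedge\eps)\,dr,\qquad
L^\eps(t,a)=\frac{\Leb\big([0,a]\cap(\RR_t+[0,\eps])\big)}{\kappa(\eps)}, \]
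and let $H^\eps_t=L^\eps(t,X_t)$.

\begin{thm}\label{T1}
Let $\bth\in\bTh$. Almost surely, $L(t,a)=\lim_{\eps\downarrow0}L^\eps(t,a)$ exists for all $t$ and all $0\le a<X_t$. Put
\[ H_t=\sup_{0\le a<X_t}L(t,a)\in[0,\infty]\qquad(\sup\emptyset=0). \]
Then $H$ is an exploration process of $\TT^{\bth}$. More precisely, $X$ and $\TT^{\bth}$ can be coupled so that there is an isometry of $\TT^H$ onto $\TT^{\bth}$ preserving root and mass measure. Almost surely $H$ is lower semicontinuous, and $H_t=\lim_{\eps\downarrow0}H_t^\eps<\infty$ for almost every $t$. If $\theta_0>0$ then $H=2Y/\theta_0^2$.
\end{thm}

The regularity of $H$ is governed by Grey's condition
\begin{equation}\label{G}
\int_1^\infty\frac{d\lambda}{\Psi(\lambda)}<\infty,\qquad\text{where }\ \Psi(\lambda)=\frac{\theta_0^2\lambda^2}2+\sum_{i\ge1}(e^{-\lambda\theta_i}-1+\lambda\theta_i).
\end{equation}
For example, with $\theta_0=0$, it holds when $\theta_i\propto i^{-1/\alpha}$ with $1<\alpha<2$, and fails when $\theta_i\propto1/i$.

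\begin{thm}\label{T2}
If \eqref{G} holds then a.s.\ $H$ is continuous and $\sup_t|H^\eps_t-H_t|\to0$ as $\eps\downarrow0$. If \eqref{G} fails then a.s.\ $\{t:H_t=\infty\}$ is a dense $G_\delta$ subset of $[0,1]$.
\end{thm}

Theorem 2 of \cite{AMP} states, for all $\bth\in\bTh$, that the law of the height of a point of $\TT^{\bth}$ under the mass measure has a density satisfying the identity below. With Theorem \ref{T1}, this frees the extension of Jeulin's identity in \cite[Corollary 1]{AMP} from its summability hypothesis.

\begin{crl}
For every $\bth\in\bTh$, the process $H$ has an occupation density $W$. With $\bar W(h)=\int_0^hW$, we have $(W(\bar W^{-1}(u)),\,0\le u\le1)\ed X$.
\end{crl}

Theorem \ref{T2} rests on an exact formula. Let $\Delta_J=\sup_{x\in\TT^{\bth}}d(x,\TT_J)$, so that $\Delta_0$ is the height of the tree.

\begin{thm}\label{T3}
For every $\bth\in\bTh$ and $J\ge0$,
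\[ \Delta_J\ed\sum_{j>J}\frac{\eta_j-\eta_{j-1}}{j-J}. \]
\end{thm}

Finally, let $\bp=(p_1\ge\cdots\ge p_n>0)$ be a probability on $[n]$, and $\sigma=(\sum_vp_v^2)^{1/2}$. A {\em $\bp$-tree}, or birthday tree, takes each rooted tree on $[n]$ with probability $\prod_vp_v^{d_v}$, where $d_v$ is the number of children of $v$. Section \ref{S3} builds it from an excursion $F$, along with its exploration process $H^{\bp}$, which spends time $p_v$ at vertex $v$. Consider a sequence of such $\bp$, with $n\to\infty$, satisfying
\begin{equation}\label{regime}
\sigma\to0,\qquad p_i/\sigma\to\theta_i\ \text{ for each }i\ge1,\qquad\bth\in\bTh .
\end{equation}
Define
\[ \phi(\lambda)=\sum_{v}(1-e^{-\lambda p_v}),\qquad u_0=n,\quad u_{k+1}=\phi(u_k). \]

\begin{thm}\label{T4}
Under \eqref{regime} the following are equivalent.
\begin{itemize}
\item[(a)] $\limsup_n\sigma u_{\lfloor\delta/\sigma\rfloor}<\infty$ for every $\delta>0$.
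\item[(b)] Condition \eqref{G} holds and $\sigma\max H^{\bp}\cd\max H$.
\item[(c)] Condition \eqref{G} holds and $(F/\sigma,\sigma H^{\bp})\cd(X,H)$, for the Skorokhod topology in the first coordinate and the uniform topology in the second.
\end{itemize}
\end{thm}

\subsection{Discussion}

In \cite{AMP} the formula $2Y/\theta_0^2$ was conjectured for all $\theta_0>0$, and the case $\theta_0=0$ was left open. Theorem 3 there gives convergence of $\sigma H^{\bp}$ when finitely many $\theta_i$ are nonzero, under an exponential moment condition and a lower bound on $p_n$.

The closest later work is the following. Blanc-Renaudie \cite{BR1} proved that $\TT^{\bth}$ is compact if and only if \eqref{G} holds, as conjectured in \cite{AMP}. That criterion is his; Theorem \ref{T3} gives a different proof of it. In \cite{BR2} he proved Gromov--Hausdorff--Prokhorov convergence of trees with given degrees, and of $\bp$-trees, under sufficient conditions of integral type. In \cite{BR3} he ordered the line-breaking tree by uniform angles, which are the marks of our Section \ref{S2}, and defined from the tree a {\L}ukasiewicz path and, in the compact case, a height process. Their study was deferred to later work. Marzouk \cite{Ma} described limits of looptrees and of reduced trees with given degrees through processes with exchangeable increments. Together with \cite{BR2}, this offers another approach to the case $\theta_0>0$. For $\theta_0=0$, Wang \cite{Wa} read the shapes of the trees $\TT_J$ from $X$, and recovered distances between their vertices as limits in probability, by counting large hubs. He states the construction of a height process for general $X$ as an open problem.

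What Theorems \ref{T1} and \ref{T2} add is a process defined from $X$ at all times simultaneously, for every parameter, with its exact continuity criterion and a uniform approximation. We have not found Theorem \ref{T3}, or the necessary and sufficient condition of Theorem \ref{T4}, in the literature.

Several ideas are borrowed. That the height should be a local time of $\RR_t$ comes from the theory of L\'evy trees \cite{LL,DL}, and measuring local time by a Minkowski content goes back to Kingman \cite{Ki}. The queue of Section \ref{S3} is that of Le Gall and Le Jan \cite{LL}, and its use for $\bp$-trees is sketched in a remark of \cite{AMP}. The bijection of Section \ref{S5} is a form of one of Neville's codes \cite{Ne}, which we compare with the code of Foata and Fuchs \cite{FF}. Condition (a) is analogous to conditions on iterated generating functions in \cite{DL,BDW}.

\section{The excursion and the marked line-breaking scheme}\label{S2}

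\subsection{The sets $\RR_t$}

Let $t_i$ be the time of the jump of $X$ coming from $\chi_i$. Put $R_i(t)=(I(t_i,t)-X_{t_i-})^+$ for $t\ge t_i$, and $R_i(t)=0$ for $t<t_i$. On $[0,t]$ the map $s\mapsto I(s,t)$ is right-continuous and increases from $0$ to $X_t$. Its jumps skip the intervals $(X_{t_i-},X_{t_i-}+R_i(t))$, which we call the {\em gaps} of $\RR_t$. Up to a countable set, $\RR_t$ is the complement of its gaps in $[0,X_t]$. The set $\RR_t+[0,\eps]$ covers length $r\wedge\eps$ of a gap of length $r$. In particular
\[ \kappa(\eps)H^\eps_t=Y_t+\sum_i\big(R_i(t)\wedge\eps\big). \]
For $u\le s\le t$ we have $I(u,t)=I(u,s)\wedge I(s,t)$, so $\RR_s$ and $\RR_t$ agree below $I(s,t)$. Hence
\begin{equation}\label{local}
L^\eps(s,a)=L^\eps(t,a)\qquad\text{for }a\le I(s,t).
\end{equation}
As $\eps\downarrow0$, $\kappa(\eps)$ decreases to $\theta_0^2/2$, while $g(\eps):=\kappa(\eps)/\eps$ increases to $\infty$ by \eqref{infvar}.

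\begin{lmm}\label{Ldown}
Almost surely there is $c<\infty$ with $X_s-X_t\le c(t-s)^{1/3}$ for all $s\le t$.
\end{lmm}

\begin{proof}
It suffices to treat $X^{\rm br}$. For $\lambda\ge0$,
\[ Ee^{-\lambda\theta_i(\ind_{\{\chi_i\le\delta\}}-\delta)}\le\exp\big(\delta(e^{-\lambda\theta_i}-1+\lambda\theta_i)\big)\le e^{\delta\lambda^2\theta_i^2/2}, \]
and the Brownian term satisfies the same bound with $\theta_0$. Therefore $P(X^{\rm br}_s-X^{\rm br}_{s+\delta}>x)\le e^{-x^2/(2\delta)}$. By Borel--Cantelli, for all large $k$ the decrease over each dyadic interval of length $2^{-k}$ is at most $2^{-k/3}$. An interval with dyadic endpoints is a union of dyadic intervals, at most two of each length. Sum the bounds, and conclude by right-continuity.
\end{proof}

\subsection{Marks}

Give each $\xi_{i,k}$ an independent {\em mark} $r_{i,k}$, uniform on $(0,\theta_i)$. Define measures on the half-line by
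\[ \nu^\eps=\frac{\theta_0^2}2\Leb+\sum_{i,k}(r_{i,k}\wedge\eps)\,\delta_{\xi_{i,k}},\qquad\nu=\nu^\infty . \]
Then $\ell\mapsto\nu^\eps[0,\ell]$ is a subordinator with mean $\kappa(\eps)\ell$.

The path from the root to $x_j$ is represented by a finite union of intervals $P_j$, defined by
\[ P_1=[0,\eta_1),\qquad P_{j+1}=\big(P_k\cap[0,\eta_j^*)\big)\cup[\eta_j,\eta_{j+1})\quad\text{if }\eta_j^*\in[\eta_{k-1},\eta_k). \]
The last common ancestor of $x_j$ and $x_k$ has height $h_{jk}=\Leb(P_j\cap P_k)$. Say that $y\in P_j$ has {\em position} $\Leb(P_j\cap[0,y))$. For $0\le h\le h_{jj}$, let $S_j(h)$ and $S_j^\eps(h)$ be the $\nu$-mass and the $\nu^\eps$-mass of the set of points of $P_j$ with position at most $h$. For each $i$, the set $P_j$ contains at most one of the points $\xi_{i,k}$. If it contains one, at position $h$, let $\rho_{ij}$ be its mark and let $\beta_{ij}=S_j(h-)$. Otherwise put $\rho_{ij}=\beta_{ij}=0$. These definitions also make sense when \eqref{infvar} fails.

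The next elementary estimate will be used several times.

\begin{lmm}\label{Lcheb}
Let $(Z(\lambda),\lambda\ge0)$ be a nondecreasing process with $Z(0)=0$, continuous mean $f$, and $\Var Z(\lambda)\le2f(\lambda)$. For $0<\alpha<1$ there is $C_\alpha$, depending only on $\alpha$, such that for all $y>0$
\[ P\big(|Z(\lambda)-f(\lambda)|>\alpha f(\lambda)\text{ for some $\lambda$ with }f(\lambda)\ge y\big)\le C_\alpha/y . \]
\end{lmm}

\begin{proof}
Apply Chebyshev's inequality, with relative error $\alpha/3$, at the first points where $f=y(1+\alpha/3)^k$, $k\ge0$, and also at $\lambda=\infty$ if $f$ is bounded. The bounds form a geometric series. Monotonicity handles the intermediate points.
\end{proof}

\begin{lmm}\label{Llln}
Let $C(\ell)$ be the number of cutpoints in $[0,\ell]$. Almost surely, $\nu^\eps[0,\ell]/\kappa(\eps)\to\ell$ locally uniformly as $\eps\downarrow0$, and $C(\ell)/\Psi(\ell)\to1$ as $\ell\to\infty$.
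\end{lmm}

\begin{proof}
For fixed $\ell$, the process $\lambda\mapsto\lambda\nu^{1/\lambda}[0,\ell]$ is nondecreasing. Its mean is $\ell g(1/\lambda)$, which tends to infinity, and its variance is at most its mean. Apply Lemma \ref{Lcheb} for rational $\ell$, and use monotonicity in $\ell$.

If $N$ is Poisson with mean $x$, then $(N-1)^+$ has mean $e^{-x}-1+x$ and variance at most $x(1-e^{-x})\le2(e^{-x}-1+x)$. Thus $EC(\ell)=\Psi(\ell)$ and $\Var C(\ell)\le2\Psi(\ell)$, and Lemma \ref{Lcheb} applies again.
\end{proof}

\section{Two constructions of $\bp$-trees}\label{S3}

\subsection{The queue construction}

Consider the bridge $\sum_vp_v(\ind_{\{\chi_v\le s\}}-s)$. Let $v_0$ be the a.s.\ unique index such that its infimum is its left limit at $\chi_{v_0}$. In the discrete setting write $t_v=\chi_v-\chi_{v_0}\bmod1$, and put
\[ F(t)=-t+\sum_vp_v\ind_{\{t_v\le t\}},\qquad0\le t\le1,\qquad F(0-)=0 . \]
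Let customer $v$ arrive at time $t_v$ and require service time $p_v$. The server always attends to the most recent arrival still present. The total remaining work is $F(t)$, which is positive on $[0,1)$. The {\em residual} service time of $v$ at time $t\ge t_v$ is $(\inf_{[t_v,t]}F-F(t_v-))^+$.

Root a tree at $v_0$, and let the parent of $w\ne v_0$ be the customer whose service $w$ interrupts. Mark $w$ with the residual $r(w)$ of its parent at that moment. The customers present at time $t$ are the one in service and its ancestors. Let $H^{\bp}_t$ be the height of the customer in service, with $H^{\bp}_1=0$. Then $\min_{[s,t]}H^{\bp}$ is the height of the last common ancestor of the customers served at $s$ and $t$.

\begin{lmm}\label{Lqueue}
The marked tree determines $F$. The tree is a $\bp$-tree, and given the tree the marks are independent, the mark of a child of $v$ being uniform on $(0,p_v)$.
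\end{lmm}

\begin{proof}
Siblings arrive in decreasing order of their marks, and customers arrive in the resulting depth-first order. Computing $F(t_w-)$ in two ways gives
\[ t_w=\sum_{u\text{ arriving before }w}p_u-\sum_ur(u), \]
where the last sum runs over $w$ and its ancestors other than the root. Conversely, any tree with distinct marks in the allowed ranges is produced by the arrival times given by this formula. So, up to null sets, marked trees rooted at $v$ are in bijection with the vectors $(t_w)_{w\ne v}$ for which $F>0$ on $[0,1)$. For a given tree and order of siblings, the bijection is affine and triangular, with determinant $\pm1$.

The vector $(\chi_w-\chi_v\bmod1)_{w\ne v}$ is uniform on the cube, and $v_0=v$ exactly when it satisfies this positivity condition. Hence the law of the marked tree is Lebesgue measure on the marks, for each tree. Integrating out the marks gives $\prod_vp_v^{d_v}$.
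\end{proof}

\rem The exploration process of \cite{AMP} visits each vertex $w$ in a single interval of length $p_w$, in depth-first order. That interval starts at $t_w+F(t_w-)$. So its value at any time is a value taken by $H^{\bp}$ within time $\max F+p_1$, which tends to $0$ in probability under \eqref{regime}. The two processes also have the same maximum. Thus conditions (a) and (b) of Theorem \ref{T4} are also equivalent to uniform convergence in law of that process, multiplied by $\sigma$, to a continuous $H$.

\subsection{The birthday construction}

Let $\zeta_1,\zeta_2,\ldots$ be independent with law $\bp$. Call $k$ a {\em repeat} if $\zeta_k\in\{\zeta_1,\ldots,\zeta_{k-1}\}$. List the repeats as $Q_1<Q_2<\cdots$, and put $Q_0=1$. Root a tree at $\zeta_1$, and make $\zeta_{k+1}$ a child of $\zeta_k$ whenever $k+1$ is not a repeat. Camarri and Pitman \cite{CP} proved that this is a $\bp$-tree, and that the vertices $\zeta_{Q_j-1}$, $j\ge1$, form an i.i.d.\ sample from $\bp$ independent of the tree.

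Given the sequence, let the $r_k$ be independent and uniform on $(0,p_{\zeta_k})$. If $k+1$ is not a repeat, use $r_k$ as the mark of $\zeta_{k+1}$. By Lemma \ref{Lqueue}, the marked tree defines an excursion $F$ with the correct law. If $k+1=Q_j$, let $U_j$ be the time at which $\zeta_k$ is in service with residual $r_k$. Each $r_k$ is used once, and service proceeds at unit speed. So the $U_j$ are independent, uniform on $(0,1)$, and independent of $F$.

Now place the index $k$, with mark $r_k/\sigma$, at the $k$th point of an independent Poisson process of rate $1/\sigma$. The points with $\zeta_k=i$ form a Poisson process of rate $p_i/\sigma$, with uniform marks on $(0,p_i/\sigma)$. We have thus obtained the marked scheme of Section \ref{S2} with parameter
\[ \bth^{\bp}=(0,p_1/\sigma,\ldots,p_n/\sigma), \]
whose cutpoints are the repeats.

\begin{lmm}\label{Lexact}
Define $I$ and $R_i$ from the path $X=F/\sigma$, and the other quantities from this scheme. Then for all $i,j,k$,
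\begin{equation}\label{rel}
\begin{gathered}
X_{U_j}=S_j(h_{jj}),\qquad S_j(h_{jk}-)\le I(U_j,U_k)\le S_j(h_{jk}),\\
R_i(U_j)=\rho_{ij},\qquad\rho_{ij}\,(X_{t_i-}-\beta_{ij})=0 .
\end{gathered}
\end{equation}
Moreover $\min_{[U_j,U_k]}H^{\bp}$ differs by at most $1$ from the number of marked points in $P_j\cap P_k$.
\end{lmm}

\begin{proof}
By induction on $j$, the marked points of $P_j$ list in order the customers present at time $U_j$, and their marks are the residuals divided by $\sigma$. If $i$ is present, the residuals of its strict ancestors add up to $F(t_i-)$. This gives the three equalities.

For $j\ne k$, let $v$ be the last customer common to times $U_j$ and $U_k$. The marked points of $P_j\cap P_k$ are the strict ancestors of $v$, and $v$ is the point of $P_j$ at position $h_{jk}$. The infimum of $F$ over $[U_j,U_k]$ is the sum of the residuals of these ancestors, plus the smaller of the two residuals of $v$. The remaining assertions follow.
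\end{proof}

\section{From $\bp$-trees to the ICRT}\label{S4}

Every $\bth\in\bTh$ is a limit as in \eqref{regime}: normalize and rank the list made of $\theta_1,\ldots,\theta_k$ and $k$ copies of $\theta_0/\sqrt k$, omitting zeros. Assume \eqref{regime} in this section. A superscript $\bp$ refers to the discrete scheme. The convergence of cutpoints and joinpoints is due to \cite{CP}; we need a version with marks.

\begin{lmm}\label{Lcouple}
The schemes with parameters $\bth^{\bp}$ and $\bth$ can be coupled so that the following hold for all fixed $M$ and $i$. With probability tending to $1$, they have the same cutpoints in $[0,M]$, with the same joinpoints, and the same marked points $(\xi_{i,k},r_{i,k})$ in $[0,M]$. Also $\sup_{\ell\le M}|\nu^{\bp}[0,\ell]-\nu[0,\ell]|\to0$ in probability.
\end{lmm}

\begin{proof}
It is enough to find a coupling for each $M$, and then let $M$ grow slowly. Choose $i_n\to\infty$ so slowly that $\sum_{1\le i\le i_n}|\theta_i^{\bp}-\theta_i|\to0$. Then
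\[ \max_{i>i_n}\theta^{\bp}_i\to0,\qquad\sum_{i>i_n}(\theta^{\bp}_i)^2\to\theta_0^2 . \]
For $i\le i_n$, cut both marked processes out of one planar Poisson process of unit intensity. With probability tending to $1$, all these pairs agree on $[0,M]$.

Consider the discrete processes with $i>i_n$. With probability tending to $1$, none has three points in $[0,M]$. The $i$th has exactly two with probability $(1+o(1))(M\theta^{\bp}_i)^2/2$, and the pair is then uniform on $\{0\le v\le u\le M\}$. By the Poisson approximation for independent rare events, the set of these pairs converges in total variation to a Poisson process of intensity $\theta_0^2$. Couple it accordingly with the planar process of the limit scheme. The contribution of these indices to $\nu^{\bp}[0,\ell]$ is nondecreasing in $\ell$, with mean tending to $\theta_0^2\ell/2$ and variance $\ell\sum_{i>i_n}(\theta_i^{\bp})^3/3\to0$.

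In the limit scheme, the indices $i>i_n$ contribute a number of cutpoints in $[0,M]$, and a mass to $\nu[0,M]$, whose means tend to $0$.
\end{proof}

In this coupling $P_j^{\bp}=P_j$ with probability tending to $1$. By the law of large numbers for the Poisson process of rate $1/\sigma$, and Lemma \ref{Lexact},
\begin{equation}\label{clock}
\sigma Q_j-\eta_j^{\bp}\to0,\qquad\sigma\min_{[U_j,U_k]}H^{\bp}-h^{\bp}_{jk}\to0\qquad\text{in probability.}
\end{equation}
Let $\mathcal A$ denote the countable array $(h_{jk},S_j(h_{jk}-),S_j(h_{jk}),\rho_{ij},\beta_{ij})_{i,j,k}$.

\begin{prp}\label{Pjoint}
The laws of $(F/\sigma,(t_i),(U_j),\mathcal A^{\bp})$ are tight. Every limit point is the law of some $(X,(t_i),(U_j),\mathcal A)$ satisfying \eqref{rel}, where $X$ is the excursion $X^{\bth}$ with jump times $t_i$, the $U_j$ are i.i.d.\ uniform and independent of it, and $\mathcal A$ is the array of a marked scheme with parameter $\bth$.
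\end{prp}

\begin{proof}
Lemma \ref{Lcouple} gives $\mathcal A^{\bp}\cd\mathcal A$. By Kallenberg's criterion \cite{Kal}, \eqref{regime} implies that the discrete bridges divided by $\sigma$ converge in law to $X^{\rm br}$ in the Skorokhod topology. This holds jointly with the $\chi_i$, as one sees by applying the criterion after removing finitely many terms. Since $X^{\rm br}$ has a unique minimum, at a continuity point, it follows as in \cite{Be,AMP} that $(F/\sigma,(t_i))\cd(X,(t_i))$. This proves tightness and identifies the marginals.

Realize a convergent subsequence almost surely. The limiting $U_j$ are continuity points of $X$, and the jump of $F/\sigma$ with index $i$ converges in time and size to that of $X$. So every term in \eqref{rel} converges, and the relations persist.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Work with any limit point in Proposition \ref{Pjoint}, and sample the whole marked scheme from its conditional law given $\mathcal A$.

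\medskip\noindent{\em Step 1: the sampled times.}
By \eqref{infvar}, $\nu$ charges every interval, so $S_j$ is strictly increasing. It has a continuous inverse $G_j$ on $[0,X_{U_j}]$, equal to $h$ on $[S_j(h-),S_j(h)]$. By \eqref{rel}, the gaps of $\RR_{U_j}$ are exactly the intervals skipped by $S_j$. Hence $\kappa(\eps)L^\eps(U_j,S_j(h))=S^\eps_j(h)$, and likewise at $h-$. This gives
\begin{equation}\label{err}
\sup_a|L^\eps(U_j,a)-G_j(a)|\le\sup_{h\le h_{jj}}\big|S^\eps_j(h)/\kappa(\eps)-h\big| .
\end{equation}
Since $P_j$ is a finite union of intervals, the right side tends to $0$ a.s.\ by Lemma \ref{Llln}. Thus $H^\eps_{U_j}\to H_{U_j}=h_{jj}$ for every $j$. The rest of the construction is pathwise.

\medskip\noindent{\em Step 2: all times.}
Let $a<X_t$. By right-continuity and the density of the $U_j$, there is $j$ with $I(t,U_j)>a$. By \eqref{local}, $L(t,\cdot)$ exists and equals $G_j$ on $[0,I(t,U_j))$. So $H$ is well defined. If we set $L(t,X_t)=H_t$, then $L(t,\cdot)$ is a continuous nondecreasing map from $[0,X_t]$ to $[0,\infty]$. It is constant on the closure of each gap, because $\eps/\kappa(\eps)\to0$. In particular it is constant on $[X_{t-},X_t]$. Also $L(s,a)=L(t,a)$ for $a\le I(s,t)$, so
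\[ H(s,t):=L(t,I(s,t)) \]
is symmetric. We record four properties:
\begin{itemize}
\item[(i)] $H(s,t)=\min_{[s,t]}H$, and hence $H(s,t)\ge H(s,u)\wedge H(u,t)$ for all $u$;
\item[(ii)] $H(s,t)\to H_t$ as $s\to t$;
\item[(iii)] $t\mapsto H(t,U_j)$ is continuous;
\item[(iv)] $H(U_j,U_k)=h_{jk}$.
\end{itemize}
For (i), let $a=I(s,t)$. Every $u\in[s,t]$ satisfies $H_u\ge L(u,a)=H(s,t)$. Some $u\in[s,t]$ has $X_u=a$ or $X_{u-}=a$, and then equality holds. For (ii), note that $I(s,t)$ tends to $X_t$ as $s\downarrow t$ and to $X_{t-}$ as $s\uparrow t$. For (iii), $t\mapsto I(t,U_j)$ is continuous on $[U_j,1]$ because $X$ has no negative jumps, and on $[0,U_j]$ it only jumps across gaps of $\RR_{U_j}$. Property (iv) follows from the inequalities in \eqref{rel}.

By (i) and (ii), $H$ is lower semicontinuous. Step 1 and Fubini's theorem give $H^\eps_t\to H_t<\infty$ for almost every $t$. If $\theta_0>0$, dominated convergence over the gaps gives $L(t,a)=2\theta_0^{-2}\Leb(\RR_t\cap[0,a])$, so $H=2Y/\theta_0^2$.

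\medskip\noindent{\em Step 3: the isometry.}
For $0\le h<H_t$, property (ii) provides $j$ with $H(t,U_j)\ge h$. Let $\gamma_t(h)$ be the ancestor of $x_j$ at height $h$. By (i) and (iv), this does not depend on $j$, and for $h<H_s\wedge H_t$ we have $\gamma_s(h)=\gamma_t(h)$ if and only if $h\le H(s,t)$. Thus $\gamma_t$ is a geodesic issued from the root. If $H_t<\infty$, it has an endpoint $\pi(t)$ in the complete space $\TT^{\bth}$; we let $\pi(t)$ be the root if $H_t=0$. Then
\[ d(\pi(s),\pi(t))=H_s+H_t-2H(s,t)=d_H(s,t),\qquad\pi(U_j)=x_j . \]

To see that $\pi$ is onto, let $x$ have height $h>0$. Choose ancestors $y_m$ of $x$ with heights $0<h_m<h$ increasing to $h$. Each $y_m$ lies in $\bigcup_J\TT_J$, so it is an ancestor of some $x_{j_m}$. By (i) and (iii), the sets $K_m=\{t:H(t,U_{j_m})\ge h_m\}$ form a decreasing sequence of nonempty compact intervals. Let $b<1$ be the largest point of their intersection. Then $H_b\ge h$ and $\gamma_b(h_m)=y_m$. Any $u>b$ lies outside some $K_m$, so $H(b,u)<h$ by (i). Now (ii) gives $H_b\le h$. Therefore $\pi(b)=x$.

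Finally, given $X$, the classes of the $U_j$ are i.i.d.\ in the separable space $\TT^H$. Their empirical measures converge to the image of Lebesgue measure. So $\pi$ carries that measure to the mass measure of $\TT^{\bth}$. \qed

\medskip
Property (iv) holds for every limit point. With \eqref{clock}, this shows that \eqref{regime} alone implies
\begin{equation}\label{fdd}
\Big(F/\sigma,\,(U_j),\,\big(\sigma\min_{[U_j,U_k]}H^{\bp}\big)_{j,k}\Big)\cd\Big(X,\,(U_j),\,\big(\min_{[U_j,U_k]}H\big)_{j,k}\Big).
\end{equation}

\section{Heights and leaf erasure}\label{S5}

\subsection{A code for forests}

Let $A$ and $V$ be disjoint finite sets, with $|V|=N\ge1$. A {\em forest} with roots $A$ is a map $f:V\to A\cup V$ without cycles, giving the parent of each vertex. A {\em word} is a sequence $w\in(A\cup V)^N$ with $w_1\in A$. Let $c(m)$ be $m$ minus the number of distinct letters of $V$ among $w_1,\ldots,w_m$, and define
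\begin{equation}\label{Nk}
N_0=N,\qquad N_{k+1}=N_k-c(N_k).
\end{equation}

\begin{lmm}\label{Lcode}
There is a bijection between forests and words under which each letter $v$ occurs $|f^{-1}(v)|$ times, and which has the following property. For $B\subset A$, let $b$ be the first position in $w$ of a letter of $B$, or $\infty$ if there is none. Then the largest height of a tree of $f$ rooted in $B$ is $\#\{k\ge0:N_k\ge b\}$. Moreover, for $1\le b\le M\le N$,
\begin{equation}\label{count}
\Big|\#\{k:b\le N_k\le M\}-\sum_{m=b}^M\frac1{c(m)}\Big|\le c(M).
\end{equation}
\end{lmm}

\begin{proof}
Given $f$, let $V_0=V$ and $V_{k+1}=f(V_k)\cap V$. These sets decrease to $\emptyset$; $V_k$ is what remains of $V$ after $k$ rounds of erasing all leaves. List $V$ layer by layer, the layers $V_k\setminus V_{k+1}$ being taken in decreasing order of $k$, with a fixed order inside each layer. Let $w$ be the corresponding list of parents. Then $w_1\in A$, and the first $|V_k|$ letters of $w$ make up the set $f(V_k)$.

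Conversely, given a word, put $V_0=V$ and let $V_{k+1}$ be the set of letters of $V$ among the first $|V_k|$ letters. These sets are nested, and decrease strictly until empty because $w_1\in A$. List $V$ as above, and let $f$ send the $m$th vertex to $w_m$. Then $f(V_k)\cap V=V_{k+1}$, so $f$ has no cycles. The two constructions are inverse to each other, and $|V_k|=N_k$. The tree of a root $v$ has height greater than $k$ exactly when $v\in f(V_k)$, which gives the height formula.

For \eqref{count}, split $[b,M]$ into at most $c(M)$ blocks of integers on which $c$ is constant. Consider a block with top $m$. Since $m'\mapsto m'-c(m')$ is nondecreasing, the first $N_k\le m$ is at least $m-c(m)$. Inside the block the steps have size $c(m)$. So the number of terms in the block is within $1$ of its cardinality divided by $c(m)$.
\end{proof}

We apply this to the birthday construction. For $J\ge0$ let $A_J=\{\zeta_k:k\le Q_J\}$. This is the vertex set of the subtree spanned by the root and the first $J$ sampled vertices. Let $\mathcal F_J$ be generated by $\zeta_1$ and $(\zeta_k,\,k<Q_J)$, or equivalently by this subtree and these vertices. Given $\mathcal F_J$, the sequence
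\[ w^J=(\zeta_{Q_J},\zeta_{Q_J+1},\ldots) \]
has independent letters. The first has law $\bp(\,\cdot\mid A_J)$ and the others have law $\bp$. With $A=A_J$, its function $c$ is
\begin{equation}\label{cJ}
c_J(m)=j-J\qquad\text{for }Q_{j-1}-Q_J<m\le Q_j-Q_J,\quad j>J .
\end{equation}

\subsection{Proof of Theorem \ref{T3}}

We also prove a variant. For $J\ge2$, let $\Delta_J'$ be the supremum of $d(x_k,\TT_J)$ over the leaves $x_k$ whose projection on $\TT_J$ lies outside $\TT_{J-1}$. Let $j^*$ be the first $j\ge J$ with $\eta_j^*\in(\eta_{J-1},\eta_J)$. It is finite, because joinpoints are dense by \eqref{infvar}. We claim that
\begin{equation}\label{variant}
\Delta'_J\ed\sum_{j>j^*}\frac{\eta_j-\eta_{j-1}}{j-J}.
\end{equation}

Take $\bp$ satisfying \eqref{regime}, fix $K>J$, and let $w$ consist of the first $Q_K-Q_J$ letters of $w^J$. Condition on $\mathcal F_J$ and on the multiplicities of the letters in $w$. Then $w$ is uniform among the words with these multiplicities. Indeed, the number of repeats in a word, its probability, and the probability that the next letter is a repeat depend only on the multiplicities.

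Let $V$ consist of $A_K\setminus A_J$ and extra leaves $\partial_{J+1},\ldots,\partial_K$, so that $|V|=Q_K-Q_J$. Define a forest $f$ on $A_J\cup V$ by keeping the birthday edges and making $\partial_j$ a child of $\zeta_{Q_j-1}$. Each occurrence of a letter in $w$ gives that letter one child. The map $w\mapsto f$ is injective, since $w$ is recovered by reading the successive paths to $\partial_{J+1},\ldots,\partial_K$. By Lemma \ref{Lcode}, there are as many forests with these numbers of children as there are words. So $f$ is uniform among them, and its code has the same conditional law as $w$.

Apply Lemma \ref{Lcode} with $B=A_J$, so that $b=1$, and use \eqref{cJ}. The height of $f$ has the law of a variable that is within $K$ of
\[ \sum_{j=J+1}^K\frac{Q_j-Q_{j-1}}{j-J}. \]
Multiply by $\sigma$ and let $n\to\infty$. Lemma \ref{Lcouple} and \eqref{clock} give
\[ \max_{k\le K}d(x_k,\TT_J)\ed\sum_{j=J+1}^K\frac{\eta_j-\eta_{j-1}}{j-J}. \]
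Both sides increase with $K$, and Theorem \ref{T3} follows.

For \eqref{variant}, take $B=A_J\setminus A_{J-1}$ instead. Then $b=Q_{j^*}-Q_J+1$ if $j^*<K$, and $b=\infty$ otherwise, where $j^*$ is defined from the discrete scheme. So the sum now runs over $j^*<j\le K$. Both $j^*$ and the set of leaves counted are determined by the cutpoints and joinpoints, and the same limits apply. \qed

\medskip
Put $C_J(\ell)=C(\eta_J+\ell)-J+1$. Theorem \ref{T3} then reads
\begin{equation}\label{integral}
\Delta_J\ed\int_0^\infty\frac{d\ell}{C_J(\ell)} .
\end{equation}
By Lemma \ref{Llln}, this is a.s.\ finite if \eqref{G} holds, and a.s.\ infinite otherwise.

Reveal the scheme from left to right, each point $(u,v)$ being revealed at time $u$. Then $\eta_J$ is a stopping time. Given the past, the later cutpoints whose joinpoint precedes $\eta_J$ arrive at rate $\theta_0^2\eta_J+\sum_i\theta_i\ind_{\{\xi_{i,1}\le\eta_J\}}$. By \eqref{infvar} this rate tends to infinity with $J$. So $C_J(\ell)\to\infty$ in probability for each $\ell>0$, and
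\begin{equation}\label{bottom}
\int_0^\Lambda\frac{d\ell}{C_J(\ell)}\to0\quad\text{in probability as $J\to\infty$, for each }\Lambda .
\end{equation}

\section{Continuity of the exploration process}

This section proves Theorem \ref{T2}, in the coupling of Section \ref{S4}.

\medskip\noindent{\em When \eqref{G} fails.}
By \eqref{variant} and Lemma \ref{Llln}, a.s.\ $\Delta'_J=\infty$ for all $J\ge2$. Suppose that $x_k$ projects on $\TT_J$ outside $\TT_{J-1}$. Then $h_{kJ}>h_{kj}$ for all $j<J$. By (i) and (iv), no $U_j$ with $j<J$ lies between $U_k$ and $U_J$. Now any open interval contains some $U_J$ lying between two earlier sample points of that interval. Hence $H$ is unbounded on every open interval. The sets $\{H>m\}$ are therefore dense, and they are open by lower semicontinuity. Baire's theorem completes this case.

\medskip\noindent{\em Continuity under \eqref{G}.}
The Poisson points after $\eta_J$, shifted back to the origin, define a copy $C'$ of $C$ with $C_J\ge1+C'$. So $\int_\Lambda^\infty d\ell/C_J(\ell)\to0$ in probability as $\Lambda\to\infty$, uniformly in $J$. With \eqref{integral} and \eqref{bottom}, this shows that $\Delta_J\to0$ in probability. By monotonicity the convergence is almost sure.

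The function $H^{(J)}_t=\max_{j\le J}H(t,U_j)$ is continuous by (iii). For $h<H_t$, the point $\gamma_t(h)$ is at distance $(h-H^{(J)}_t)^+$ from $\TT_J$. Thus $0\le H-H^{(J)}\le\Delta_J$, and $H$ is finite and continuous.

\medskip\noindent{\em Uniform approximation under \eqref{G}.}
The function
\[ \frac{\Psi(\lambda)}\lambda=\frac{\theta_0^2\lambda}2+\sum_i\int_0^{\theta_i}(1-e^{-\lambda r})\,dr \]
is nondecreasing and at most $g(1/\lambda)$. Therefore $\log\lambda/(2g(1/\lambda))\le\int_{\sqrt\lambda}^\lambda du/\Psi(u)\to0$ as $\lambda\to\infty$. That is,
\begin{equation}\label{glog}
g(\eps)/\log(1/\eps)\to\infty .
\end{equation}
The L\'evy process $M_\ell=(\nu^\eps[0,\ell]-\kappa(\eps)\ell)/\eps$ is centered, with jumps in $(0,1]$. It satisfies $Ee^{zM_\ell}\le e^{z^2g(\eps)\ell}$ for $|z|\le1$. For $0<\delta<1\le A$, Doob's inequality with $z=\pm\delta/(2A)$ gives
\[ P\Big(\sup_{\ell\le A}|M_\ell|>\delta g(\eps)\Big)\le2e^{-\delta^2g(\eps)/(4A)} . \]
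Let $E_j^\eps=\sup_a|L^\eps(U_j,a)-L(U_j,a)|$. The law of $(E^\eps_j,H_{U_j})$ does not depend on $j$. For $j=1$ we have $P_1=[0,\eta_1)$ and $H_{U_1}=\eta_1$. So \eqref{err} yields, for every $j$,
\[ P(E_j^\eps>\delta,\ H_{U_j}\le A)\le2e^{-\delta^2g(\eps)/(4A)} . \]
By \eqref{glog}, Borel--Cantelli and the boundedness of $H$, a.s.\ $\max_{j\le k^4}E_j^{1/k}\to0$.

Take $\eps=1/k$. By Borel--Cantelli again, for all large $k$ and every $t$ there is $u\in\{U_1,\ldots,U_{k^4},1\}$ with $t\le u\le t+k^{-7/2}$. Put $a=I(t,u)$. Lemma \ref{Ldown} gives $X_t-a\le ck^{-7/6}\le\eps$ for large $k$. Using \eqref{local},
\begin{align*}
|H^\eps_t-H_t|&\le\frac{X_t-a}{\kappa(\eps)}+|L^\eps(u,a)-L(u,a)|+|H(t,u)-H_t|\\
&\le\frac1{g(\eps)}+\max_{j\le k^4}E^\eps_j+\sup_{|s-s'|\le k^{-7/2}}|H_s-H_{s'}| .
\end{align*}
So $H^{1/k}\to H$ uniformly. Finally, $\kappa(\eps)H^\eps_t$ and $\kappa(\eps)$ are nondecreasing in $\eps$, and $g$ is nonincreasing. For $1/(k+1)\le\eps\le1/k$ this gives
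\[ \tfrac k{k+1}H^{1/(k+1)}\le H^\eps\le\tfrac{k+1}kH^{1/k}, \]
which finishes the proof. \qed

\section{Uniform convergence of the discrete exploration process}

Assume \eqref{regime}. Let $\Delta_J^{\bp}$ be the largest distance from a vertex of the $\bp$-tree to $A_J$, so that $\Delta^{\bp}_0=\max H^{\bp}$. Given $\mathcal F_J$, the rest of the tree is a forest $f$ with roots $A_J$, with law proportional to $\prod_{v\notin A_J}p_{f(v)}$. Its code therefore has the law of the first $n-|A_J|$ letters of $w^J$. Define $N_k$ by \eqref{Nk}, with $N=n-|A_J|$ and $c=c_J$. For any $\Lambda>0$, Lemma \ref{Lcode} gives
\begin{equation}\label{split}
\Delta^{\bp}_J\ed K^+_J(\Lambda)+K^-_J(\Lambda),
\end{equation}
where $K^+_J(\Lambda)=\#\{k:N_k>\Lambda/\sigma\}$ and $K^-_J(\Lambda)=\#\{k:1\le N_k\le\Lambda/\sigma\}$.

We have $n\ge\sigma^{-2}$ by Cauchy--Schwarz, and $\sigma|A_J|\le\sigma Q_J$ is tight. So $N\ge\Lambda/\sigma$ with probability tending to $1$. By \eqref{count}, \eqref{cJ} and \eqref{clock},
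\begin{equation}\label{minus}
\sigma K^-_J(\Lambda)\cd\int_0^\Lambda\frac{d\ell}{C_J(\ell)} .
\end{equation}
It remains to compare $K_J^+(\Lambda)$ with the deterministic number $k_\Lambda=\#\{k\ge0:u_k>\Lambda/\sigma\}$.

\begin{lmm}\label{Lcompare}
There is a function $e(\Lambda)$, tending to $0$ as $\Lambda\to\infty$, such that for every $J$
\[ \limsup_nP\big(K_J^+(\Lambda)>2k_\Lambda\big)\le e(\Lambda),\qquad\limsup_nP\big(K_0^+(\Lambda)<(k_\Lambda-1)/2\big)\le e(\Lambda). \]
\end{lmm}

\begin{proof}
Put $\psi(\lambda)=\lambda-\phi(\lambda)=\sum_v(e^{-\lambda p_v}-1+\lambda p_v)$ and $q=\phi\wedge\psi$. Both $\phi$ and $\psi$ are increasing. For $a\ge1$ they satisfy $\phi(a\lambda)\le a\phi(\lambda)$ and $\psi(a\lambda)\le a^2\psi(\lambda)$. Splitting the sum at $i_n$, as in Lemma \ref{Lcouple}, shows that $\psi(\Lambda/\sigma)\to\Psi(\Lambda)$. Hence $q(\Lambda/\sigma)\to\Psi(\Lambda)$ too. We also have
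\begin{equation}\label{quarter}
\psi(\phi(m))\ge q(m)/4 .
\end{equation}
Indeed, with $u=\phi(m)$ we have $\psi(u)\ge\psi(2u)/4$. If $m\le2u$ then $\psi(2u)\ge\psi(m)$. If $m>2u$ then $\psi(2u)=2u-\phi(2u)\ge u$.

Let $D(m)$ be the number of distinct values among the first $m$ terms of an i.i.d.\ sequence with law $\bp$. Place the terms at the points $T_1<T_2<\cdots$ of a Poisson process of rate $1$. Up to time $\lambda$, the number of distinct values has mean $\phi(\lambda)$ and variance at most $\phi(\lambda)$. The number of repeats has mean $\psi(\lambda)$ and variance at most $2\psi(\lambda)$. Apply Lemma \ref{Lcheb} to both processes, with $\alpha=1/20$ and $y=q(\Lambda/(2\sigma))$. With probability tending to $1$, we also have $|T_m/m-1|\le1/20$ for all $m\ge\Lambda/\sigma$. So, outside an event whose probability has limit superior at most $2C_{1/20}/\Psi(\Lambda/2)$,
\begin{equation}\label{conc}
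|D(m)-\phi(m)|=|(m-D(m))-\psi(m)|\le q(m)/5\qquad\text{for all }m\ge\Lambda/\sigma .
\end{equation}
Assume \eqref{conc}, with $\Lambda$ and $n$ so large that $q(\Lambda/\sigma)\ge20$. For $m\ge\Lambda/\sigma$, \eqref{quarter} gives
\begin{equation}\label{low}
D(m)-1\ge\phi(m)-q(m)/4\ge\phi(\phi(m)).
\end{equation}
Next, if $m'=D(m)\ge\Lambda/\sigma$, then
\begin{equation}\label{up}
D(D(m))\le\phi(m).
\end{equation}
This is clear if $m'\le\phi(m)$. Otherwise, by \eqref{conc} and \eqref{quarter},
\[ D(m')\le m'-\tfrac45\psi(m')\le\phi(m)+\tfrac15q(m)-\tfrac15q(m). \]

For the first assertion, define $D$ from the i.i.d.\ sequence obtained by deleting the first letter of $w^J$. Then $N_{k+1}\le D(N_k)$ and $N_0\le u_0$. By \eqref{up} and induction, $N_{2k}\le u_k$ as long as $N_{2k}>\Lambda/\sigma$. So $K^+_J(\Lambda)\le2k_\Lambda$.

For the second, take $J=0$ and define $D$ from $\zeta_1,\zeta_2,\ldots$ itself. Then $N_{k+1}=D(N_k)-1$ while $N_k\ge1$. By concavity, $u_1\le(1-e^{-1})n\le n-1=N_0$ for $n\ge3$. By \eqref{low} and induction, $N_k\ge u_{2k+1}$ as long as $u_{2k+1}>\Lambda/\sigma$. So $K_0^+(\Lambda)\ge\lfloor k_\Lambda/2\rfloor$.
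\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Since $u_k$ is decreasing, condition (a) is equivalent to
\begin{equation}\label{aprime}
\lim_{\Lambda\to\infty}\limsup_n\sigma k_\Lambda=0 .
\end{equation}

{\em (a) implies (c).} By \eqref{split}, Lemma \ref{Lcompare} and the bound $\sigma K_0^-(\Lambda)\le\Lambda$, the variables $\sigma\Delta_0^{\bp}$ are tight. By \eqref{minus}, $\int_0^\infty d\ell/C_0(\ell)$ is then a.s.\ finite, so \eqref{G} holds. Next, use \eqref{split}, first choosing $\Lambda$ large by \eqref{aprime} and Lemma \ref{Lcompare}, and then $J$ large by \eqref{minus} and \eqref{bottom}. This gives
\begin{equation}\label{tight}
\lim_{J\to\infty}\limsup_nP(\sigma\Delta_J^{\bp}>\delta)=0\qquad\text{for every }\delta>0 .
\end{equation}
Let $u<u'$ be consecutive points of $\{0,U_1,\ldots,U_J,1\}$, and let $t\in[u,u']$. The nearest ancestor in $A_J$ of the customer served at $t$ has height at most $H^{\bp}_u\vee H^{\bp}_{u'}$. Hence
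\[ \min_{[u,u']}H^{\bp}\le H^{\bp}_t\le(H^{\bp}_u\vee H^{\bp}_{u'})+\Delta^{\bp}_J . \]
Realize \eqref{fdd} almost surely. Let $\omega_J$ be the largest oscillation of $H$ over the intervals cut out by the limiting $U_1,\ldots,U_J$. As $H$ is continuous,
\[ \sup_t|\sigma H_t^{\bp}-H_t|\le\sigma\Delta_J^{\bp}+\omega_J+o(1), \]
and $\omega_J\to0$. Now \eqref{tight} gives (c).

{\em (c) implies (b)} by continuity of the maximum.

{\em (b) implies (a).} Suppose that \eqref{aprime} fails. Then there is $\delta>0$ with $\limsup_n\sigma k_\Lambda>3\delta$ for every $\Lambda$. Fix $\Lambda$, and pass to a subsequence along which $\sigma k_\Lambda>3\delta$. By (b), \eqref{split}, \eqref{minus} and Lemma \ref{Lcompare}, every continuity point $x$ of the law of $\max H$ satisfies
\[ P(\max H>x)\ge P\Big(\delta+\int_0^\Lambda\frac{d\ell}{C_0(\ell)}>x\Big)-e(\Lambda). \]
Let $\Lambda\to\infty$. Since $\max H\ed\Delta_0$, \eqref{integral} shows that $\max H$ stochastically dominates $\delta+\max H$. This is impossible for an a.s.\ finite variable. \qed

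\section{Miscellaneous comments}

\noindent{\bf 1.} Each step from $u_k$ to $u_{k+1}$ contributes at least $1$ to $\int d\lambda/\psi(\lambda)$. So (a) follows from the integral condition
\[ \lim_{\Lambda\to\infty}\limsup_n\ \sigma\int_{\Lambda/\sigma}^n\frac{d\lambda}{\psi(\lambda)}=0 . \]
This condition, like the hypotheses of \cite[Theorem 3]{AMP}, forces $\sigma\log n\to0$. It is not necessary. Take $m\to\infty$ vertices of equal weight, and add arbitrarily many others of total weight at most $1/n$. Then $\sigma\sim m^{-1/2}$ and $u_1\le m+1$. Also $\psi(\lambda)\ge c\lambda^2/m$ for $\lambda\le m+1$, with an absolute constant $c>0$. So (a) holds however large $n$ is.

\medskip\noindent{\bf 2.} Statement (c) implies Gromov--Hausdorff--Prokhorov convergence of the rescaled $\bp$-trees, rooted and with mass measure $\bp$. That convergence in turn implies (b). So (a) is also necessary and sufficient for it.

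\medskip\noindent{\bf 3.} When $\theta_0=1$, we have $\eta_j=\sqrt{2\Gamma_j}$, where the $\Gamma_j$ are the points of a Poisson process of rate $1$. For the standard Brownian excursion $B^{\rm exc}$, Theorem \ref{T3} becomes
\[ 2\max B^{\rm exc}\ed\sum_{j\ge1}\frac{\sqrt{2\Gamma_j}}{j(j+1)} . \]
As a check, both sides have mean $\sqrt{2\pi}$. For general $\bth$, \cite[Corollary 2]{AMP} identifies the law of the height with that of $\int_0^1ds/X_s$. This integral therefore has the law of $\sum_{j\ge1}(\eta_j-\eta_{j-1})/j$.

\medskip\noindent{\bf 4.} When \eqref{G} fails, we have proved $H^\eps_t\to H_t$ only for almost every $t$, and we make no claim at the remaining times. This is why $H_t$ is defined by letting $\eps\downarrow0$ first and $a\uparrow X_t$ afterwards.

\end{document}
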